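\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[One prime, two squares of primes and four powers of two]
{On a Diophantine problem with one prime,\\ two squares of primes and four powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1,\lambda_2,\lambda_3$ be nonzero real numbers, not all of the same sign and not all in rational ratio, and let $\mu_1,\dots,\mu_s$ be any nonzero real numbers. We prove that the values of
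$\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2+\mu_12^{m_1}+\dots+\mu_s2^{m_s}$,
with $p_i$ prime and $m_i$ positive integers, are dense in $\R$ as soon as $s\ge4$. This improves a theorem of Languasco and Settimi, in which $s$ tends to infinity with the accuracy required and the ratios $\lambda_i/\mu_i$ are rational. We also show that for $s=3$ the gaps between the values tend to zero at infinity.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the inequality
\begin{equation}\label{main}
|\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2+\mu_12^{m_1}+\dots+\mu_s2^{m_s}+\varpi|<\eta ,
\end{equation}
to be solved in primes $p_1,p_2,p_3$ and positive integers $m_1,\dots,m_s$. The $\lambda_i$ and $\mu_i$ are nonzero real numbers, $\varpi$ is real and $\eta>0$. The question is how small $s$ can be.

Powers of two were first used in this way by Linnik \cite{Linnik}, who showed that two primes and a bounded number of powers of two represent every large even integer. Gallagher \cite{Gallagher} simplified the proof. The number of powers was brought down to $13$ by Heath-Brown and Puchta \cite{HBP}, to $8$ by Pintz and Ruzsa \cite{PR}, and to $6$ in a recent preprint of H.~Li and Z.~Liu \cite{LiLiu}. For the analogous equations with squares of primes, see T.~Liu \cite{TLiu} and Zhao \cite{Zhao}.

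Inequalities with two primes and powers of two were studied by Parsell \cite{Parsell} and by Languasco and Zaccagnini \cite{LZ}. The first result on \eqref{main} is due to W.P.~Li and Wang \cite{LiWang}, and it was sharpened by Languasco and Settimi \cite{LS}. They assume that the $\lambda_i$ are not all of the same sign, that $\lambda_2/\lambda_3\notin\Q$, and that $\lambda_i/\mu_i\in\Q$ for $i=1,2,3$. For small $\eta$ they obtain infinitely many solutions whenever
\begin{equation}\label{old}
s\ge s_0=3+\Bigl\lceil\frac{\log(C_0/\eta)}{-\log(0.8844472132)}\Bigr\rceil ,
\end{equation}
where $C_0$ is a large explicit quantity depending on the $\lambda_i$ and on the denominators of the $\lambda_i/\mu_i$. See also the later paper of H.~Liu \cite{HLiu}. As far as we know, every value of $s_0$ in the literature depends on the coefficients and tends to infinity as $\eta\to0$.

We prove that $s_0=4$ is always admissible. Throughout, ``infinitely many solutions'' means that $p_1$ takes infinitely many values.

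\begin{thm}\label{thm1}
Let $\lambda_1,\lambda_2,\lambda_3$ be nonzero real numbers, not all of the same sign and not all in rational ratio. Let $s\ge3$ and let $\mu_1,\dots,\mu_s$ be nonzero real numbers. There is a constant $C$, depending only on these data, such that for every real $\varpi$ the inequality
\[
|\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2+\mu_12^{m_1}+\dots+\mu_s2^{m_s}+\varpi|<C(\log p_1)^{-(s-3)/2}
\]
has infinitely many solutions. In particular, if $s\ge4$ then \eqref{main} has infinitely many solutions for every real $\varpi$ and every $\eta>0$.
\end{thm}

No relation between the $\mu_i$ and the $\lambda_i$ is needed, and the irrational ratio need not be $\lambda_2/\lambda_3$. For a numerical comparison take the example in \cite{LS}, namely $(\lambda_1,\lambda_2,\lambda_3)=(-\sqrt5,\sqrt3,\sqrt2)$, $\mu_i=1/\lambda_i$ and $\eta=1$. Here \cite{LiWang} needs $4120$ powers of two and \eqref{old} needs $120$. Theorem \ref{thm1} needs four, for this and every smaller $\eta$.

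Three powers of two also give arbitrary accuracy, apart from a small set of parameters.

\begin{thm}\label{thm2}
Let $s=3$.
\begin{enumerate}
\item[(i)] Assume the hypotheses of Theorem \ref{thm1} and let $0<\eta\le1$. Then \eqref{main} has infinitely many solutions for every real $\varpi$ outside a union of $O(\eta^{-2})$ intervals of length $\eta$. In particular it does so whenever $|\varpi|$ is large enough.
\item[(ii)] Fix nonzero $\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3$ with $\lambda_2/\lambda_3\notin\Q$. Among the nonzero $\lambda_1$ for which $\lambda_1,\lambda_2,\lambda_3$ are not all of the same sign, all but countably many have the property that \eqref{main} has infinitely many solutions for every real $\varpi$ and every $\eta>0$.
\end{enumerate}
\end{thm}

When $\lambda_2/\lambda_3$ is irrational, the term $\lambda_1p_1$ can be replaced by almost any real number. We call $X$ \emph{admissible} for an irrational $\theta$ if some convergent of the continued fraction of $\theta$ has its denominator between $\exp((\log\log X)^{12})$ and $X^{1/2}$. The square of a large convergent denominator is always admissible. If $\theta$ is not a Liouville number, for instance if it is algebraic, then every large $X$ is admissible.

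\begin{thm}\label{thm3}
Let $s\ge3$, let $\lambda_2>0$, and let $\lambda_3,\mu_1,\dots,\mu_s$ be nonzero with $\lambda_2/\lambda_3\notin\Q$. Let $X$ be large and admissible for $\lambda_2/\lambda_3$. Uniformly for $0<\eta\le1$, the set of $v\in[X,2X]$ for which
\begin{equation}\label{target}
|\lambda_2p_2^2+\lambda_3p_3^2+\mu_12^{m_1}+\dots+\mu_s2^{m_s}-v|<\eta
\end{equation}
has no solution has measure $O(\eta^{-1}X(\log X)^{2-s})$.
\end{thm}

Thus almost every $v$ is represented when $\eta(\log X)^{s-2}\to\infty$. This range is best possible. Indeed, if all the coefficients are positive, the form takes only $O(X(\log X)^{s-2})$ values below $3X$, so the proportion of represented $v$ is $O(\eta(\log X)^{s-2})$. The same count shows that two powers of two do not represent almost every $v$ when $\eta$ is small.

One expects \eqref{main} to be soluble even for $s=0$. We do not prove this, and we have not been able to remove the exceptions in Theorem \ref{thm2}. The value $s=3$ is the square-root barrier for the method: the product of the $L^2$ norms of the exponential sums involved has order $X(\log X)^{(s+3)/2}$, while the main term has order $X(\log X)^s$.

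The improvement comes from the minor arc. In \cite{LiWang,LS} the sum $G$ over powers of two is bounded by a fixed fraction of its trivial size outside a set of measure $X^{-c}$, so each further power of two gains only a constant. We show instead that, in the presence of the fourth power of the sum $S_2$ over prime squares, $G$ has square-root cancellation on average (Lemma \ref{key}). For this we need to know that $|S_2|^4$ has little mass on sets whose measure is only slightly small.

Prime squares occupy a proportion less than $2^{-k}$ of the classes modulo a product of $k$ odd primes. We exploit this through Cauchy's inequality (Lemma \ref{amplify}), in the spirit of the arithmetic large sieve \cite{Montgomery}. The off-diagonal terms that arise are sums over four linear forms in two variables. They are controlled by the $U^3$ estimate for the primes of Leng \cite{Leng}, which builds on work of Tao and Ter\"av\"ainen \cite{TT}. Gowers norms were applied to binary quadratic forms in prime variables by Green and Sawhney \cite{GS}.

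Finally, Theorem \ref{thm3} shows that $p_1$ can be prescribed almost freely.

\begin{cor}
Assume the hypotheses of Theorem \ref{thm1}, with $s\ge4$, and suppose that $\lambda_2/\lambda_3$ is irrational and not a Liouville number. Fix $\varpi$ and $\eta>0$. Then \eqref{main} is soluble in $p_2,p_3,m_1,\dots,m_s$ for all but $O(x(\log x)^{2-s})$ primes $p_1\le x$.
\end{cor}

To see this, arrange that $\lambda_1<0<\lambda_2$ and $\eta\le1$. If $p_1$ is an exception, then no $v$ within $\eta/2$ of $|\lambda_1|p_1-\varpi$ is represented to accuracy $\eta/2$. These intervals have bounded overlap, so it suffices to apply Theorem \ref{thm3} on dyadic ranges.

\section{Definitions}

After changing all signs and exchanging the indices $2$ and $3$ if necessary, we may assume that $\lambda_1<0<\lambda_2$. Put $\theta=\lambda_2/\lambda_3$ if this number is irrational, and $\theta=\lambda_1/\lambda_2$ otherwise. In both cases $\theta\notin\Q$. Let $X$ be large and admissible for $\theta$, and set
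\begin{gather*}
L=\log X,\qquad \ell=\log L,\qquad P=\exp(\ell^{11}),\qquad N=2(X/\lambda_2)^{1/2},\\
M=\Bigl\lfloor\frac{\log N}{\log 2}\Bigr\rfloor,\qquad
\delta=\min\Bigl(\frac14,\Bigl(\frac{\lambda_2}{32|\lambda_3|}\Bigr)^{1/2}\Bigr),\qquad \II=(\delta N,N].
\end{gather*}
Thus $N^2\asymp X$ and $L\ll M\le L$.

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $|E|$ for Lebesgue measure. The functions $\tau(n)$ and $\omega(n)$ count the divisors and the distinct prime factors of $n$. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. The letter $\UU$ denotes an arbitrary interval of length one, and $A$ an arbitrary fixed positive number.

Implied constants may depend on $A,s,\lambda_2,\lambda_3$ and the $\mu_i$. They depend on $\lambda_1$ only where it appears, and unless we say otherwise they do not depend on $\eta$, $\varpi$ or $\UU$.

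For a finitely supported function $f$ on the positive integers, extended by zero to $\Z$, let $S_f(\alpha)=\sum_nf(n)e(n^2\alpha)$. We use the sums
\begin{gather*}
S_1(\alpha)=\sum_{5X/4<|\lambda_1|p\le7X/4}\log p\ e(p\alpha),\qquad
S_2(\alpha)=\sum_{p\in\II}\log p\ e(p^2\alpha),\\
G(\alpha)=\sum_{1\le m\le M}e(2^m\alpha),\qquad
F(\alpha)=S_2(\lambda_2\alpha)S_2(\lambda_3\alpha)\prod_{i=1}^sG(\mu_i\alpha).
\end{gather*}
The Davenport--Heilbronn kernel $K(\alpha,\eta)=(\sin(\pi\eta\alpha)/(\pi\alpha))^2$ satisfies
\begin{equation}\label{kernel}
0\le K(\alpha,\eta)\le\min(\eta^2,\alpha^{-2}),\qquad
\widehat K(t,\eta):=\int_\R K(\alpha,\eta)e(t\alpha)\dx\alpha=\max(0,\eta-|t|).
\end{equation}
We assume that $L^{-s}\le\eta\le1$.

To treat the three theorems together, let $\VV\subset[X,2X]$ be a finite nonempty set with weights $w_v>0$, and put
\[
Z(\alpha)=\sum_{v\in\VV}w_ve(-v\alpha),\qquad
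\EE(Z)=\int_\R|Z(\alpha)|^2K(\alpha,\eta)\dx\alpha=\sum_{v,v'\in\VV}w_vw_{v'}\widehat K(v-v',\eta).
\]
If $\lambda_2/\lambda_3$ is irrational, $Z$ is arbitrary. If $\lambda_2/\lambda_3$ is rational, we allow only sums of the shape
\begin{equation}\label{special}
Z(\alpha)=S_1(\lambda_1\alpha)\sum_{j=1}^Je(\varpi_j\alpha),\qquad|\varpi_j|\le X/4 .
\end{equation}
For measurable $\mathfrak X\subset\R$ let
\[
I(X;\mathfrak X)=\int_{\mathfrak X}Z(\alpha)F(\alpha)K(\alpha,\eta)\dx\alpha .
\]
By \eqref{kernel}, $I(X;\R)=0$ if \eqref{target} is insoluble for every $v\in\VV$.

The major, minor and trivial arcs are
\[
\M=\{|\alpha|\le P^9/X\},\qquad\m=\{P^9/X<|\alpha|\le P\},\qquad\tr=\{|\alpha|>P\}.
\]
We also need, for $1\le Q\le N$, the periodic sets
\[
\NN(Q)=\{\alpha\in\R:\ \|q\alpha\|\le Q/N^2\text{ for some integer }1\le q\le Q\},\qquad\NN=\NN(P).
\]
In \S\S4--6 we prove, uniformly in $Z$, that
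\begin{align}
I(X;\M)&\gg\eta^2L^sZ(0),\label{majorgoal}\\
I(X;\tr)&\ll(\eta XL^{s+2}\EE(Z))^{1/2},\label{trivialgoal}\\
I(X;\m)&\ll(\eta XL^{s+2}\EE(Z))^{1/2}+\eta^2L^{s-1}Z(0).\label{minorgoal}
\end{align}
It follows that \emph{if \eqref{target} is insoluble for every $v\in\VV$, then}
\begin{equation}\label{basic}
\eta^3Z(0)^2\ll XL^{2-s}\,\EE(Z).
\end{equation}
The theorems are deduced from \eqref{basic} in \S7.

\section{Lemmas}

We begin with the classical large deviation bound for a lacunary sum.

\begin{lem}\label{lacunary}
For $T>0$ we have $|\{\alpha\in[0,1]:|G(\alpha)|^2>TM\}|\le4e^{-T/4}$. Consequently $\int_0^1|G(\alpha)|^{2j}\dx\alpha\le4(4jM)^j$ for every integer $j\ge1$.
\end{lem}

\begin{proof}
By convexity, $e^{t\cos y}\le\cosh t+\sinh t\cos y$ for real $t,y$. No nonempty signed sum of distinct powers of two vanishes. So for $|\zeta|=1$, multiplying out gives
\[
\int_0^1\exp\bigl(t\operatorname{Re}(\zeta G(\alpha))\bigr)\dx\alpha\le(\cosh t)^M\le e^{Mt^2/2}.
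\]
If $|G|^2>TM$, then $\operatorname{Re}(\zeta G)>(TM/2)^{1/2}$ for some $\zeta\in\{\pm1,\pm i\}$. Markov's inequality with $t=(T/(2M))^{1/2}$ gives the first claim. The second follows by integrating over $T$.
\end{proof}

For $k\ge1$ let $q(k)$ be the product of the first $k$ primes $p\ge7$ with $p\equiv3\pmod4$. Then $\log q(k)\ll k\log(2k)$. For real-valued $f$ put
\[
R_f(u)=\sum_{x^2-y^2=u}f(x)f(y).
\]
The next lemma is our tool for integrals over small sets.

\begin{lem}\label{amplify}
Let $q=q(k)$, and let $f$ be real-valued and supported on finitely many positive integers coprime to $q$. For every measurable $E\subset\UU$,
\[
\int_E|S_f(\alpha)|^4\dx\alpha\le2q^2|E|\,R_f(0)^2+2\Bigl(\frac27\Bigr)^kq\sum_{\substack{u\ne0\\ q\mid u}}R_f(u)^2 .
\]
\end{lem}

\begin{proof}
Let $r,r'$ run over the squares in $(\Z/q\Z)^\times$, and let $n$ run over $\Z/q\Z$. Write
\[
Y_r(\alpha)=\sum_{x^2\equiv r\ (q)}f(x)e(x^2\alpha),\qquad
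V_n(\alpha)=\sum_{r+r'\equiv n\ (q)}Y_r(\alpha)Y_{r'}(\alpha),
\]
so that $S_f^2=\sum_nV_n$. Let $E^*$ be the image of $E+q^{-1}\Z$ in $\R/\Z$. It has measure at most $q|E|$ and is invariant under translation by $1/q$. Since $V_n(\alpha+1/q)=e(n/q)V_n(\alpha)$, the $V_n$ are orthogonal on $E^*$. Hence
\[
\int_E|S_f|^4\dx\alpha\le\int_{E^*}|S_f|^4\dx\alpha=\int_{E^*}\sum_n|V_n|^2\dx\alpha .
\]

For $p\equiv3\pmod4$, the congruence $x^2+y^2\equiv n\pmod p$ has $p+1$ solutions if $p\nmid n$, and only the zero solution otherwise. So the number of terms in $V_n$ is at most $\prod_{p\mid q}((p+1)/4)\le(2/7)^kq$. By Cauchy's inequality,
\[
\sum_n|V_n|^2\le\Bigl(\frac27\Bigr)^kq\Bigl(\sum_r|Y_r|^2\Bigr)^2
=\Bigl(\frac27\Bigr)^kq\Bigl(R_f(0)+\sum_{\substack{u\ne0\\ q\mid u}}R_f(u)e(u\alpha)\Bigr)^2 .
\]
Now use $(a+b)^2\le2a^2+2b^2$. Integrate the first term over $E^*$ and the second over all of $\R/\Z$, and apply Parseval's identity.
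\end{proof}

By Rieger \cite[Satz 3]{Rieger}, the equation $x_1^2+x_2^2=x_3^2+x_4^2$ has $O(XL^{-3})$ solutions in primes $x_i\le N$ with $\{x_1,x_2\}\ne\{x_3,x_4\}$. In particular,
\begin{equation}\label{fourth}
\int_0^1|S_2(\alpha)|^4\dx\alpha\ll XL^2 .
\end{equation}
Rieger's bound is enough for sets that are not too small.

\begin{lem}\label{moderate}
Let $1\le T\le\ell^9$, and let $E\subset\UU$ satisfy $|E|\ll e^{-T/4}$. Then
\[
\int_E|S_2(\alpha)|^4\dx\alpha\ll XL^2T^{-A}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{amplify} with $f=\vartheta1_{\II}$ and $k=\lceil3A\log(2T)\rceil$. Here $\log q\ll T^{1/10}$, so $q\le L^{1/2}$ for large $X$. Also $R_f(0)\ll NL$.

The sum over $u$ is a weighted count of the prime solutions of
\[
x_1^2-x_2^2=x_3^2-x_4^2\ne0,\qquad x_1^2\equiv x_2^2\pmod q.
\]
Those with $x_1\ne x_3$ contribute $O(XL)$ by Rieger's bound. In the others $x_2=x_4$, and for given $x_1$ the prime $x_2$ lies in one of $2^k$ classes modulo $q$. By the Brun--Titchmarsh inequality they contribute $O(2^kXL^2/\varphi(q))$. Since $q/\varphi(q)\le(7/6)^k$, we obtain
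\[
\int_E|S_2|^4\dx\alpha\ll XL^2\bigl(q^2e^{-T/4}+(2/3)^k+q/L\bigr).
\]
Each term in the bracket is $O(T^{-A})$.
\end{proof}

For smaller sets we need cancellation in the off-diagonal terms, and so we subtract a model from the primes. For $f:\Z\to\mathbb C$ put
\[
\langle f\rangle=\sum_{x\in\Z,\ h\in\Z^3}\ \prod_{\epsilon\in\{0,1\}^3}\mathcal C^{|\epsilon|}(f1_{[1,N]})(x+\epsilon\cdot h),\qquad
\|f\|_{U^3[N]}=(\langle f\rangle/\langle1\rangle)^{1/8},
\]
where $\mathcal C$ is complex conjugation. This is the Gowers norm. It obeys the triangle inequality and does not change when $f(n)$ is multiplied by $e(\xi n)$. Let
\[
\Lambda_w(n)=\prod_{p<w}\frac p{p-1}1_{p\nmid n},\qquad w_0=\exp((\log N)^{1/10}),\qquad z=\exp(\ell^4),
\]
and let $\Lambda$ be the von Mangoldt function. The two cases of the next lemma correspond to the absence or presence of a Siegel zero.

\begin{lem}[{Leng \cite[Theorem 2]{Leng}; Tao--Ter\"av\"ainen \cite[Theorem 2.5]{TT}}]\label{leng}
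There is an absolute constant $c>0$ such that for every large $N$,
\[
\|\Lambda-\Lambda_{w_0}\psi\|_{U^3[N]}\ll\exp(-(\log N)^c),
\]
where either $\psi=1$, or
\begin{equation}\label{psi}
\psi(n)=1-\chi(n)n^{\beta-1}
\end{equation}
for some $\beta\in(0,1)$ and some real primitive character $\chi$ of conductor $r$. In the second case we also have $\|\Lambda_{w_0}\psi-\Lambda_{w_0}\|_{U^3[N]}\ll r^{-c}$.
\end{lem}

We need a model with smaller parameters.

\begin{lem}\label{model}
There is a function $\psi$, equal to $1$ or of the form \eqref{psi} with $r\le\exp(\ell^3)$, such that
\[
f_0=(\vartheta-\Lambda_z\psi)1_{\II}\qquad\text{satisfies}\qquad\|f_0\|_{U^3[N]}\le\exp(-\ell^2).
\]
\end{lem}

\begin{proof}
Take $\psi$ from Lemma \ref{leng}, but replace it by $1$ if $r>\exp(\ell^3)$. Proper prime powers contribute $O(LN^{-1/16})$ to the norm. So in every case
\begin{equation}\label{model1}
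\|\vartheta-\Lambda_{w_0}\psi\|_{U^3[N]}\ll\exp(-c\ell^3).
\end{equation}

Next we show that
\begin{equation}\label{model2}
\|\Lambda_{w_0}-\Lambda_z\|_{U^3[N]}\ll z^{-1/8}.
\end{equation}
This is the stability of the Cram\'er model, as in \cite[Proposition 1.2]{TT} and \cite[\S4]{KMTT}; we recall the proof. Expand $\langle\Lambda_{w_0}-\Lambda_z\rangle$ into $256$ sums, half of them with each sign. Up to normalisation, each sum counts the lattice points of the same convex body $\Omega\subset[-N,N]^4$ that survive a sieve of dimension at most $8$ by the primes below $w_0$. The remainder for a modulus $d\le N^{1/4}$ is $O(dN^3)$. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, each sum equals
\[
\operatorname{vol}(\Omega)\prod_{p<w_0}\sigma_p+O\bigl(N^4\exp(-L^{1/2})\bigr),
\]
where $\sigma_p$ is the normalised local density. Any two of the forms $x+\epsilon\cdot h$ are independent modulo $p$, so $\sigma_p=1+O(p^{-2})$. For $p<z$ the factor $\sigma_p$ is the same in all $256$ sums. The main terms therefore cancel up to $O(N^4/z)$, which proves \eqref{model2}.

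Finally, if $g=1_{\II}$ or $g=\psi1_{\II}$, then
\begin{equation}\label{wiener}
g(n)=\int_0^1\widehat g(\xi)e(n\xi)\dx\xi,\qquad\int_0^1|\widehat g(\xi)|\dx\xi\ll L\exp(\ell^3).
\end{equation}
Indeed, splitting into classes modulo $r$ and summing by parts gives $\widehat g(\xi)\ll r\min(N,\|r\xi\|^{-1})$, where we take $r=1$ if no character is present. So multiplication by $g$ increases the norm by a factor $O(L\exp(\ell^3))$ at most. For $g=1_{\II}$ the factor is $O(L)$. We have
\[
f_0=(\vartheta-\Lambda_{w_0}\psi)1_{\II}+(\Lambda_{w_0}-\Lambda_z)\psi1_{\II},
\]
and the lemma follows from \eqref{model1} and \eqref{model2}.
\end{proof}

\begin{lem}\label{flat}
If $E\subset\UU$ and $|E|\le\exp(-\ell^2)$, then $\int_E|S_{f_0}(\alpha)|^4\dx\alpha\ll XL^{-A}$.
\end{lem}

\begin{proof}
Write $f=f_0$. Then $|f|\le L$, and $f$ is supported on integers with no prime factor below $z$. Take $k=\lceil5(A+7)\ell\rceil$ and $q=q(k)$. Then $\log q\ll\ell\log\ell$, and every integer in the support of $f$ is coprime to $2q$.

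Let $x>y$ lie in the support of $f$, with $q\mid x^2-y^2$. Each prime factor of $q$ divides exactly one of $x-y$ and $x+y$. So $x-y=2q_1a$ and $x+y=2q_2b$, for a unique factorisation $q=q_1q_2$ and positive integers $a,b$. Thus for positive multiples $u$ of $q$,
\[
R_f(u)=\sum_{4qab=u}\gamma(a,b),\qquad\gamma(a,b)=\sum_{q_1q_2=q}f(q_2b+q_1a)f(q_2b-q_1a).
\]
Two applications of Cauchy's inequality give
\begin{equation}\label{twoCS}
\sum_{\substack{u\ne0\\q\mid u}}R_f(u)^2\le2\sum_{a,b\ge1}\tau(a)\tau(b)\gamma(a,b)^2\le2(\Sigma_1\Sigma_2)^{1/2},
\end{equation}
where
\[
\Sigma_1=\sum_{a,b\ge1}\tau(a)^2\tau(b)^2\gamma(a,b)^2,\qquad\Sigma_2=\sum_{a,b\ge1}\gamma(a,b)^2 .
\]
The term of $\gamma$ indexed by $(q_1,q_2)$ vanishes unless $a\le N/q_1$ and $b\le N/q_2$. Hence
\begin{equation}\label{Sigma1}
\Sigma_1\le2^kL^4\sum_{q_1q_2=q}\ \sum_{a\le N/q_1}\tau(a)^2\sum_{b\le N/q_2}\tau(b)^2\ll4^kXL^{10}/q .
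\end{equation}

In $\Sigma_2$ we expand the square. Pairs of equal factorisations contribute $O(2^kXL^4/q)$. For two different factorisations $q=q_1q_2=q_1'q_2'$, put
\begin{gather*}
\phi_1=q_2b+q_1a,\quad\phi_2=q_2b-q_1a,\quad\phi_3=q_2'b+q_1'a,\quad\phi_4=q_2'b-q_1'a,\\
\Delta=\sum_{(a,b)\in\Z^2}\prod_{i=1}^4f(\phi_i(a,b)).
\end{gather*}
The summand is even in $a$ and vanishes for $b\le0$. So this pair contributes $\Delta/2+O(NL^4)$ to $\Sigma_2$.

Choose a prime $N'\in(4qN,8qN]$. Since $q_1/q_2\ne q_1'/q_2'$, the determinant of any two of the $\phi_i$ is nonzero, and its absolute value is at most $2q^2<N'$. So the $\phi_i$ are pairwise independent modulo $N'$. The generalised von Neumann inequality (\cite[Lemma 11.4]{TV}, after a linear change of variables) then gives
\begin{equation}\label{gvn}
\Bigl|\sum_{a,b\bmod N'}\prod_{i=1}^4f_i(\phi_i(a,b))\Bigr|\le N'^2\|f_1\|_\infty\|f_2\|_\infty\|f_3\|_\infty\|f_4\|_{U^3[N]}
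\end{equation}
for functions $f_i$ on $[1,N]$, regarded as functions on $\Z/N'\Z$.

Suppose that $\phi_i(a,b)\equiv x_i\pmod{N'}$ with $x_i\in[1,N]$ for $1\le i\le 4$. We claim that $(a,b)$ is the reduction of an integer solution of $\phi_i=x_i$ $(1\le i\le4)$ if and only if
\begin{equation}\label{divis}
2q_1\mid x_1-x_2\qquad\text{and}\qquad2q_2\mid x_1+x_2 .
\end{equation}
Necessity is clear, and the integer solution is unique. Conversely, under \eqref{divis} the integers $a_0=(x_1-x_2)/(2q_1)$ and $b_0=(x_1+x_2)/(2q_2)$ reduce to $a$ and $b$. Since $|\phi_i(a_0,b_0)-x_i|\le3qN<N'$, all four congruences are equalities.

The indicator function of \eqref{divis} is an average of functions $e(\xi_1x_1+\xi_2x_2)$. So $\Delta$ is an average of sums as in \eqref{gvn}, with $|f_i|\le L$ and $f_4=f$. By Lemma \ref{model}, $\Delta\ll q^2XL^3\exp(-\ell^2)$. There are fewer than $4^k\le q$ pairs of different factorisations, and $\log q=o(\ell^2)$. Their total contribution is therefore $O(X/q)$, and
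\begin{equation}\label{Sigma2}
\Sigma_2\ll2^kXL^4/q .
\end{equation}

Inserting \eqref{twoCS}, \eqref{Sigma1} and \eqref{Sigma2} in Lemma \ref{amplify}, we get
\[
\int_E|S_f|^4\dx\alpha\ll q^2\exp(-\ell^2)XL^4+\bigl(2\sqrt8/7\bigr)^kXL^7 .
\]
Since $2\sqrt8/7<0.81<e^{-1/5}$, both terms are $O(XL^{-A})$.
\end{proof}

We now turn to the model. It is bounded in terms of the Weyl sum
\[
\Theta(\alpha)=\sup_{\xi\in\R}\Bigl|\sum_{1\le n\le N}e(n^2\alpha+n\xi)\Bigr| .
\]

\begin{lem}\label{sharp}
There is a function $g$ on $[1,N]$ such that, for all real $\alpha$,
\[
|S_2(\alpha)-S_{f_0}(\alpha)|\le\exp(\ell^7)\,\Theta(\alpha)+|S_g(\alpha)|,\qquad\text{and}\qquad\int_0^1|S_g|^4\dx\alpha\ll X\exp(-\ell^2).
\]
\end{lem}

\begin{proof}
Let $W=\prod_{p<z}p$ and $\kappa=\lceil\ell^2\rceil$. As in Brun's pure sieve, write
\[
\Lambda_z(n)\psi(n)1_{\II}(n)=\frac W{\varphi(W)}\psi(n)1_{\II}(n)\sum_{\substack{d\mid(n,W)\\\omega(d)<\kappa}}(-1)^{\omega(d)}+g(n).
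\]
We have $W/\varphi(W)\ll\ell^4$, and at most $z^\kappa\le\exp(2\ell^6)$ values of $d$ occur. Detecting $d\mid n$ by additive characters and using \eqref{wiener}, we get
\[
\sum_{n\in\II,\ d\mid n}\psi(n)e(n^2\alpha)\ll L\exp(\ell^3)\,\Theta(\alpha).
\]
This proves the first claim.

The function $g$ vanishes unless $\omega((n,W))\ge\kappa$. Hence $g(n)\ll\ell^42^{-\kappa}4^{\omega((n,W))}$, and
\[
\sum_ng(n)^4\ll\ell^{16}2^{-4\kappa}N\prod_{p<z}\Bigl(1+\frac{255}p\Bigr)\ll2^{-4\kappa}NL .
\]
A positive integer $n$ has at most $\tau(n)$ representations as $x^2+y^2$ with $x,y\ge1$. So Cauchy's inequality gives
\[
\int_0^1|S_g|^4\dx\alpha\le\sum_{x,y\le N}\tau(x^2+y^2)g(x)^2g(y)^2
\le\Bigl(\sum_{n\le2N^2}\tau(n)^3\Bigr)^{1/2}\sum_ng(n)^4\ll2^{-4\kappa}XL^5 ,
\]
and the second claim follows.
\end{proof}

The function $\Theta^4$ does have much of its mass on small sets, namely near the rationals. The next lemma shows that $G$ is seldom large there.

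\begin{lem}\label{weyl}
Let $\mu\ne0$ be real, and let $E=\{\alpha\in\UU\setminus\NN:|G(\mu\alpha)|^2>\ell^9M\}$. Then
\[
\int_E\Theta(\alpha)^4\dx\alpha\ll_\mu XL^3\exp(-\ell^8).
\]
\end{lem}

\begin{proof}
Let $1\le Q\le N$ and $\alpha\notin\NN(Q)$. Dirichlet's theorem gives coprime $a,q$ with $Q<q\le N^2/Q$ and $|\alpha-a/q|\le q^{-2}$. By Weyl's method,
\[
\Theta(\alpha)^2\ll N+\sum_{1\le h\le N}\min(N,\|2h\alpha\|^{-1})\ll(N^2/q+N+q)L\ll N^2L/Q .
\]
Let $Q$ run over the $O(L)$ numbers $2^iP\le N$ with $i\ge1$. Classifying $\alpha\in E$ by the least such $Q$, if any, with $\alpha\in\NN(Q)$, we obtain
\[
\int_E\Theta^4\dx\alpha\ll N^2L^2\Bigl(|E|+\sum_Q(N/Q)^2|E\cap\NN(Q)|\Bigr).
\]
Lemma \ref{lacunary} gives $|E|\ll_\mu\exp(-\ell^9/4)$. So it suffices to prove that
\begin{equation}\label{indep}
|E\cap\NN(Q)|\ll_\mu(Q/N)^2\exp(-\ell^8)\qquad(P\le Q\le N).
\end{equation}

Put $H=\lfloor N^2/(2Q)\rfloor$ and
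\[
B(\alpha)=3\sum_{q\le Q}\Bigl|\frac1H\sum_{h=1}^He(hq\alpha)\Bigr|^2=\sum_{|n|\le N^2}b_ne(n\alpha).
\]
Then $B\ge0$ everywhere and $B\ge1$ on $\NN(Q)$. Moreover
\[
0\le b_n\le3H^{-1}\#\{q\le Q:q\mid n\},
\]
and in particular $b_0\ll(Q/N)^2$. For $0<|n|\le N^2$ we use Rankin's trick with $\sigma=1-1/\ell$. Since $\omega(n)\ll L$,
\[
\sum_{p\mid n}p^{-\sigma}\ll\sum_{p\le L}\frac1p+\frac{\omega(n)}L\ll\log\ell .
\]
Therefore $\#\{q\le Q:q\mid n\}\le Q^\sigma\prod_{p\mid n}(1-p^{-\sigma})^{-1}\ll QP^{-1/\ell}L$, and so
\[
b_n\ll(Q/N)^2L\exp(-\ell^{10})\qquad(n\ne0).
\]

Let $\alpha_0$ be the centre of $\UU$, so that $K(\alpha-\alpha_0,1)\gg1$ on $\UU$. Let $j=\lceil\ell^8\rceil$. The function $|G(\mu\alpha)|^{2j}$ is a sum of $M^{2j}$ exponentials $e(t\alpha)$ with $t$ real. For each $t$, the integral of $e((t+n)\alpha)K(\alpha-\alpha_0,1)$ has modulus at most $1$, and it vanishes for all but at most two integers $n$. Separating the term $n=0$ and applying Lemma \ref{lacunary} to it, we find
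\begin{align*}
(\ell^9M)^j|E\cap\NN(Q)|&\ll\int_\R B(\alpha)|G(\mu\alpha)|^{2j}K(\alpha-\alpha_0,1)\dx\alpha\\
&\ll_\mu(Q/N)^2\bigl((4jM)^j+M^{2j}L\exp(-\ell^{10})\bigr)\ll(Q/N)^2(4jM)^j .
\end{align*}
The implied constants do not depend on $j$. As $4j/\ell^9\le e^{-1}$ for large $X$, this proves \eqref{indep}.
\end{proof}

We can now prove the main mean value estimate.

\begin{lem}\label{key}
For every real $\mu\ne0$ and every fixed integer $j\ge1$,
\[
\int_{\UU\setminus\NN}|S_2(\alpha)|^4|G(\mu\alpha)|^{2j}\dx\alpha\ll_{j,\mu}XL^{j+2}.
\]
\end{lem}

\begin{proof}
Let $E(T)=\{\alpha\in\UU\setminus\NN:|G(\mu\alpha)|^2>TM\}$. By Lemma \ref{lacunary} and periodicity, $|E(T)|\ll_\mu e^{-T/4}$.

The points outside $E(1)$ contribute $O(XL^2M^j)$, by \eqref{fourth}. For $T=1,2,4,\dots$ up to $\ell^9$, Lemma \ref{moderate} with $A=j+1$ shows that $E(T)\setminus E(2T)$ contributes $O(XL^2M^j/T)$. These bounds sum to $O(XL^{j+2})$.

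The remaining points lie in $E(\ell^9)$. By Lemmas \ref{flat}, \ref{sharp} and \ref{weyl},
\[
\int_{E(\ell^9)}|S_2|^4\dx\alpha\ll XL^{-2j}+X\exp(-\ell^2)+XL^3\exp(4\ell^7-\ell^8)\ll XL^{-2j}.
\]
On this set the trivial bound $|G|\le L$ is enough.
\end{proof}

Our last lemma is the only place where the admissibility of $X$ is used.

\begin{lem}\label{dioph}
Write $\theta=\lambda/\lambda'$, where $(\lambda,\lambda')$ is $(\lambda_2,\lambda_3)$ or $(\lambda_1,\lambda_2)$ as in \S2. If $\alpha\in\m$, then $\lambda\alpha$ and $\lambda'\alpha$ do not both lie in $\NN(P^8)$.
\end{lem}

\begin{proof}
Suppose that $|q\lambda\alpha-a|$ and $|q'\lambda'\alpha-a'|$ are both at most $P^8/N^2$, with $1\le q,q'\le P^8$. Since $P^9/X<|\alpha|\le P$, we have $0<|a'q|\ll P^{17}$. Also
\[
\theta a'q-aq'=\theta q(a'-q'\lambda'\alpha)+q'(q\lambda\alpha-a)\ll P^{16}/X .
\]
Let $q_0\in[\exp(\ell^{12}),X^{1/2}]$ be a convergent denominator of $\theta$. Then $0<|a'q|<q_0$. The best approximation property of convergents gives $\|\theta a'q\|\ge1/(2q_0)\ge X^{-1/2}/2$, a contradiction for large $X$.
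\end{proof}

\section{The major arc}

Let
\[
T_2(\alpha)=\int_{\II}e(t^2\alpha)\dx t\ll\min\bigl(N,(N|\alpha|)^{-1}\bigr).
\]
The Prime Number Theorem with the classical error term and partial summation give
\[
S_2(\lambda_i\alpha)=T_2(\lambda_i\alpha)+O(NP^{-10})\qquad(\alpha\in\M,\ i=2,3).
\]
We make this substitution in $I(X;\M)$ and then extend the integral to $\R$. Each step costs $O(\eta^2M^sZ(0)/P)$. By \eqref{kernel},
\begin{equation}\label{major1}
I(X;\M)=\sum_{v\in\VV}w_v\sum_{1\le m_1,\dots,m_s\le M}\mathcal J\Bigl(v-\sum_{i=1}^s\mu_i2^{m_i}\Bigr)+O\bigl(\eta^2M^sZ(0)/P\bigr),
\end{equation}
where
\[
\mathcal J(u)=\int_{\II}\int_{\II}\widehat K(\lambda_2t_2^2+\lambda_3t_3^2-u,\eta)\dx t_2\dx t_3 .
\]

Every argument $u$ in \eqref{major1} is within $O(N)$ of $[X,2X]$. If $\delta N<t_3\le2\delta N$, then $|\lambda_3|t_3^2\le X/2$, so $u-\lambda_3t_3^2\in[X/3,3X]$. As $t_2$ runs over $\II$, the quantity $\lambda_2t_2^2$ covers $(X/4,4X]$, with derivative at most $2\lambda_2N$. So for each such $t_3$ the integrand is at least $\eta/2$ on a set of $t_2$ of measure at least $\eta/(2\lambda_2N)$. Hence
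\[
\mathcal J(u)\ge\frac{\delta\eta^2}{4\lambda_2},
\]
and \eqref{majorgoal} follows.

\section{The trivial arc}

By \eqref{fourth}, Cauchy's inequality and the bound $|G|\le L$, we have $\int_{\UU}|F|^2\dx\alpha\ll XL^{2s+2}$. Summing over unit intervals and using \eqref{kernel}, we get
\[
\int_{\tr}|F(\alpha)|^2K(\alpha,\eta)\dx\alpha\ll XL^{2s+2}/P\ll\eta XL^{s+2},
\]
because $\eta\ge L^{-s}$. Cauchy's inequality now gives \eqref{trivialgoal}.

\section{The minor arc}

Let $\m_2$ be the set of $\alpha\in\m$ for which both $\lambda_2\alpha$ and $\lambda_3\alpha$ lie in $\NN$, and let $\m_1=\m\setminus\m_2$.

We start with $\m_1$. Let $\UU'=\{\alpha\in\UU:\lambda_3\alpha\notin\NN\}$. Since $\prod_i|G(\mu_i\alpha)|^2\le\sum_i|G(\mu_i\alpha)|^{2s}$,
\[
\int_{\UU'}|F|^2\dx\alpha\le\sum_{i=1}^s\Bigl(\int_{\UU}|S_2(\lambda_2\alpha)|^4\dx\alpha\Bigr)^{1/2}\Bigl(\int_{\UU'}|S_2(\lambda_3\alpha)|^4|G(\mu_i\alpha)|^{4s}\dx\alpha\Bigr)^{1/2}.
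\]
The first integral on the right is $O(XL^2)$ by \eqref{fourth}. In the second we take $\lambda_3\alpha$ as the variable and apply Lemma \ref{key}, with $j=2s$ and $\mu=\mu_i/\lambda_3$, on $O(1)$ unit intervals. It is therefore $O(XL^{2s+2})$. The same argument applies where $\lambda_2\alpha\notin\NN$. Thus
\[
\int_{\UU\cap\m_1}|F|^2\dx\alpha\ll XL^{s+2}.
\]
Summing over unit intervals, we obtain
\[
\int_{\m_1}|F(\alpha)|^2K(\alpha,\eta)\dx\alpha\ll XL^{s+2}\Bigl(\eta^2+\sum_{n\ge1}\min(\eta^2,n^{-2})\Bigr)\ll\eta XL^{s+2}.
\]
By Cauchy's inequality,
\begin{equation}\label{minor1}
I(X;\m_1)\ll(\eta XL^{s+2}\EE(Z))^{1/2}.
\end{equation}

If $\lambda_2/\lambda_3$ is irrational, then $\m_2$ is empty by Lemma \ref{dioph}, and \eqref{minorgoal} is proved. In this case the constant in \eqref{basic} does not involve $\lambda_1$.

Otherwise $\theta=\lambda_1/\lambda_2$, and $Z$ has the shape \eqref{special}. For $\alpha\in\m_2$, Lemma \ref{dioph} shows that $\lambda_1\alpha\notin\NN(P^8)$. So there are coprime $a,q$ with $P^8<q\le N^2/P^8$ and $|\lambda_1\alpha-a/q|\le q^{-2}$. Vinogradov's estimate \cite[\S25]{Davenport} gives
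\[
S_1(\lambda_1\alpha)\ll\bigl(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\bigr)L^4\ll XP^{-4}L^4 .
\]
As $S_1(0)\asymp X$, we have $Z(\alpha)\ll Z(0)P^{-4}L^4$ on $\m_2$. Also $|\m_2|\ll P^3/X$, and trivially $F(\alpha)K(\alpha,\eta)\ll\eta^2XL^s$. Hence
\[
I(X;\m_2)\ll\eta^2L^{s+4}Z(0)/P .
\]
Together with \eqref{minor1}, this proves \eqref{minorgoal}.

\section{Proof of the Theorems}

\subsection*{Theorem \ref{thm1} for $s\ge4$}
Fix $\varpi$, and take $\eta=C_1L^{-(s-3)/2}$ with a constant $C_1\ge1$. Let $Z(\alpha)=S_1(\lambda_1\alpha)e(\varpi\alpha)$. The points of $\VV$ are the numbers $-\lambda_1p_1-\varpi$, so \eqref{target} becomes \eqref{main}. For large $X$ we have $Z(0)\asymp X$ and $\EE(Z)\ll\eta XL$.

If there is no solution with $p_1$ in the range of $S_1$, then \eqref{basic} gives $\eta^2\ll L^{3-s}$, that is, $C_1\ll1$. So if $C_1$ is large enough, there is a solution with $p_1\asymp X$ for every large admissible $X$. Since $\log p_1\sim L$, the claim follows.

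\subsection*{Theorem \ref{thm2}(i)}
Fix $\eta$. Call $\varpi$ \emph{bad} if only finitely many $p_1$ occur in solutions of \eqref{main}. Let $\varpi_1,\dots,\varpi_J$ be bad, with mutual distances at least $\eta$, and define $Z$ by \eqref{special}. For large admissible $X$, \eqref{basic} applies. We have $Z(0)\asymp JX$ and
\[
\EE(Z)=\sum_{i,j\le J}\sum_{p,p'}\log p\,\log p'\ \widehat K\bigl(\lambda_1(p-p')+\varpi_i-\varpi_j,\eta\bigr).
\]
Terms with $p=p'$ occur only for $i=j$, and they contribute $O(\eta JXL)$. In the other nonzero terms, $p-p'$ lies in a finite set of nonzero integers independent of $X$. By Brun's bound for prime pairs, these terms contribute $O(X)$, with a constant depending on the $\varpi_j$.

So $\EE(Z)\ll\eta JXL$ once $X$ is large enough, and \eqref{basic} with $s=3$ gives $J\ll\eta^{-2}$. Every bad $\varpi$ is within $\eta$ of a member of a maximal family of this kind. This proves (i).

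\subsection*{Theorem \ref{thm1} for $s=3$}
By Theorem \ref{thm2}(i) with $\eta=1$, the bad numbers lie in a set of measure at most some constant $C_2>0$. So every $\varpi$ is within $C_2$ of a number that is not bad, and we may take $C=C_2+1$.

\subsection*{Theorem \ref{thm2}(ii)}
Suppose that uncountably many $\lambda_1$ fail. Uncountably many of them have the same sign, so we may normalise as in \S2. Then there is an integer $D\ge1$ such that uncountably many $\lambda_1\in[-D,-1/D]$ have a bad $\varpi$ for $\eta=1/D$. For any $J$ we can choose among them $-a_1,\dots,-a_J$ with pairwise irrational ratios. Let $\varpi_1,\dots,\varpi_J$ be corresponding bad numbers, and put
\[
Z(\alpha)=\sum_{j=1}^J\ \sum_{5X/4<a_jp\le7X/4}\log p\ e\bigl(-(a_jp-\varpi_j)\alpha\bigr).
\]
Then $Z(0)\gg_DJX$, and the terms of $\EE(Z)$ with equal indices contribute $O_D(JXL)$.

A nonzero term with indices $i\ne j$ requires $p'=\lfloor a_ip/a_j\rfloor+t$, where $t$ lies in a finite set of integers independent of $X$. By Vinogradov's theorem, $\xi p$ is uniformly distributed modulo $1$ for every irrational $\xi$. Hence $\lfloor a_ip/a_j\rfloor$ is equidistributed modulo every fixed integer $d$. As $p'$ is coprime to $d$ for large $X$, each $t$ is possible for a proportion at most $\varphi(d)/d+o(1)$ of the primes $p$. Since $\varphi(d)/d$ can be arbitrarily small, the terms with $i\ne j$ contribute $o(XL)$.

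Now \eqref{basic} gives $J\ll_D1$. This is a contradiction, because $J$ was arbitrary.

\subsection*{Theorem \ref{thm3}}
The bound is trivial for $\eta<L^{-s}$. Otherwise let $\VV$ be a maximal set of points of $[X,2X]$, with mutual distances at least $\eta$, for which \eqref{target} is insoluble. We may assume that $\VV$ is not empty. With $w_v=1$ we have $Z(0)=\#\VV$ and $\EE(Z)=\eta\,\#\VV$. So \eqref{basic} gives $\#\VV\ll\eta^{-2}XL^{2-s}$. The exceptional set has measure at most $2\eta\,\#\VV$, and the theorem follows.

\end{document}
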